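\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{microtype}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\hgt}{ht}

\newcommand{\mco}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\oth}{\mathbin{\widehat{\otimes}}}
\newcommand{\wD}{\widetilde{D}}

\begin{document}

\title[Positivity over a Two-Dimensional Base]{An Elementary Proof of Positivity of Intersection Multiplicity over a Two-Dimensional Base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Skalit's theorem that Serre's intersection multiplicity is positive for power series over a two-dimensional regular local ring. The proof rests on a count of parameters and needs only results from Serre's \emph{Local Algebra}. We then apply the same count to bases of dimension three and four.
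\end{abstract}

\subjclass[2020]{Primary 13D22; Secondary 13H15, 14C17}
\keywords{Intersection multiplicity, power series, reduction to the diagonal}

\maketitle

\section{Introduction}

Let $A$ be a regular local ring, and let $M$ and $N$ be nonzero, finitely generated $A$-modules with $\ell(M \otimes_A N) < \infty$. Their intersection multiplicity is the integer
\[ \chi^A(M,N) = \sum_{i \geq 0} (-1)^i \ell(\Tor_i^A(M,N)). \]
Serre \cite{Serre} proved that $\dim M + \dim N \leq \dim A$, and he predicted that $\chi^A$ detects the case of equality:

\begin{conj}[Serre]\label{serre}
For $A$, $M$, and $N$ as above:
\begin{itemize}
\item[(a)] (Vanishing) If $\dim M + \dim N < \dim A$, then $\chi^A(M,N) = 0$.
\item[(b)] (Positivity) If $\dim M + \dim N = \dim A$, then $\chi^A(M,N) > 0$.
\end{itemize}
\end{conj}

Serre settled the case of power series over a field or a complete discrete valuation ring. Vanishing in general is a theorem of Roberts \cite{Roberts} and of Gillet and Soul\'e \cite{GS}, obtained with local Chern characters and with Adams operations respectively. Gabber showed that $\chi^A \geq 0$ by means of de Jong's alterations (see \cite{Berthelot}). Using vanishing and non-negativity, Skalit \cite{Skalit} established positivity for power series over a complete regular local ring of dimension two.

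Proofs of positivity for all regular local rings appeared in preprints of 2026. The first, by OpenAI \cite{OpenAI} (see also \cite{Ishizuka}), combines perfectoid rings with descent in rational $K$-theory, as does the shorter proof of Ma \cite{Ma}. Lau \cite{Lau} argues instead by approximation, alterations, and Gabber's analysis of normal cones. Each of these contains Skalit's theorem as a special case.

\subsection*{The Main Theorem}
Our purpose is to show that Skalit's theorem requires none of this machinery.

\begin{thmA}
Let $R$ be a regular local ring of dimension at most two, and put $A = R[[X_1, \dots, X_m]]$. For nonzero, finitely generated $A$-modules $M$ and $N$ with $\ell(M \otimes_A N) < \infty$, the integer $\chi^A(M,N)$ is positive if $\dim M + \dim N = \dim A$, and is zero otherwise.
\end{thmA}

The main theorem of \cite{Skalit} is the positivity assertion for $R$ complete of dimension two. We obtain the vanishing assertion along the way, so we need not quote it.

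The starting point is the same as in \cite{Skalit}. Let $C = R[[X,Y]]$ be the ring with two sets of $m$ variables. Serre's reduction to the diagonal expresses $\chi^A(M,N)$ as a combination, with positive coefficients, of intersection multiplicities over the rings $C_P$. Here $P$ ranges over the $m$-dimensional components of the completed tensor product $M \oth_R N$. This way of reading the formula is Skalit's \cite[Corollary 2.5 and \S 4]{Skalit}. In that paper Gabber's theorem shows that no term is negative. A positive term is then found by passing to normalizations, which uses the vanishing theorem, and by a case-by-case study of flatness and completed $\Tor$ over $R$.

We replace these steps with one observation (Lemma \ref{count}). Suppose that $M$ and $N$ are domains, and let $\fq_1$ and $\fq_2$ be the contractions of $P$ to the two copies of $A$ in $C$. Counting parameters gives $m \leq \dim A/\fq_1 + \dim A/\fq_2$, and therefore
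\[ \dim M_{\fq_1} + \dim N_{\fq_2} \leq \dim R \leq 2. \]
So either one of these two local domains is a field, or both have dimension one. In the first case the term at $P$ is the Euler characteristic of a Koszul complex. In the second, both modules are Cohen--Macaulay at $P$ and the term is a length.

Section \ref{generalities} sets out the classical facts that we use and derives the diagonal formula. The observation above occupies Section \ref{local}, and Theorem A follows in Section \ref{proofA}. No result of \cite{Skalit} or of the 2026 preprints is assumed.

\subsection*{Larger Bases}
The count of parameters is valid over a base of any dimension. In Section \ref{four}, which is not needed for Theorem A, we combine it with normalization to get an elementary proof of one more case of the conjecture.

\begin{thmB}
Conjecture \ref{serre} holds for $R[[X_1, \dots, X_m]]$ whenever $R$ is a complete regular local ring of dimension at most four.
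\end{thmB}

\section{Generalities on Euler Characteristics}\label{generalities}

All rings are Noetherian and all modules are finitely generated. We use freely the Auslander--Buchsbaum formula, and the equality $\dim B_P + \dim B/P = \dim B$ for a prime $P$ in a domain $B$ that is a quotient of a regular local ring.

\subsection{Three Classical Facts}

\begin{prop}[{\cite[V.B, Theorem 3]{Serre}}]\label{ineq}
If $M$ and $N$ are nonzero modules over a regular local ring $T$ and $\ell(M \otimes_T N) < \infty$, then $\dim M + \dim N \leq \dim T$.
\end{prop}

Next let $T$ be any local ring, $\bx = x_1, \dots, x_c$ a sequence in its maximal ideal, and $L$ a module with $\ell(L/\bx L) < \infty$. Then $\dim L \leq c$, and the Koszul homology $H_i(\bx;L)$ has finite length. Put $\chi(\bx;L) = \sum_i (-1)^i \ell(H_i(\bx;L))$. The identification of this number with a Hilbert--Samuel multiplicity gives:

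\begin{prop}[{\cite[IV.A, Theorem 1]{Serre}}]\label{koszul}
The integer $\chi(\bx;L)$ is positive if $\dim L = c$, and is zero if $\dim L < c$.
\end{prop}

Since $\chi(\bx;-)$ is additive on short exact sequences, a prime filtration of $L$ yields
\begin{equation}\label{assoc}
\chi(\bx;L) = \sum_{\substack{P \in \Supp L \\ \dim T/P = c}} \ell(L_P)\, \chi(\bx;T/P).
\end{equation}

The third fact is also due to Serre \cite[V.B]{Serre}; we include the short argument.

\begin{prop}\label{cm}
In the situation of Proposition \ref{ineq}, suppose that $M$ and $N$ are Cohen--Macaulay and $\dim M + \dim N = \dim T$. Then $\chi^T(M,N) = \ell(M \otimes_T N) > 0$.
\end{prop}

\begin{proof}
Put $c = \dim N$, so that $\pd M = \dim T - \dim M = c$. As $N/(\Ann M)N$ has finite length, $\Ann M$ contains a system of parameters $\bx = x_1, \dots, x_c$ for $N$, and this sequence is $N$-regular. Because $x_1$ kills $M$, the connecting map $\Tor_{i+1}^T(M,N/x_1N) \to \Tor_i^T(M,N)$ is onto. Repeating with $x_2, \dots, x_c$, we find that $\Tor_i^T(M,N)$ is a quotient of $\Tor_{i+c}^T(M,N/\bx N)$, which is zero for $i > 0$.
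\end{proof}

\subsection{Reduction to the Diagonal}\label{setup}

The following notation is kept for the rest of the paper. Let $R$ be a regular local ring, and put
\[ A = R[[X_1, \dots, X_m]], \qquad C = R[[X_1, \dots, X_m, Y_1, \dots, Y_m]], \qquad n = \dim A. \]
Let $\iota_1, \iota_2 \colon A \to C$ send $f(X)$ to $f(X)$ and to $f(Y)$ respectively. Each makes $C$ a power series ring over $A$, so each is flat. The regular sequence $\Delta = X_1 - Y_1, \dots, X_m - Y_m$ generates the kernel of the map $C \to A$, $f(X,Y) \mapsto f(X,X)$, which is a left inverse to both $\iota_1$ and $\iota_2$.

Fix primes $\fp_1, \fp_2 \subset A$ with $\ell(A/(\fp_1 + \fp_2)) < \infty$. For $j = 1,2$ put
\[ \mco_j = A/\fp_j, \qquad d_j = \dim \mco_j, \qquad C_j = C/\iota_j(\fp_j)C. \]
Then $d_1 + d_2 \leq n$ by Proposition \ref{ineq}. The ring $C_j$ is a power series ring in $m$ variables over $\mco_j$, hence a domain of dimension $d_j + m$.

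The ring $C_1 \otimes_C C_2$ reduces modulo the $m$ elements of $\Delta$ to the Artinian ring $\mco_1 \otimes_A \mco_2$, so its dimension is at most $m$. Let
\[ \Sigma = \{ P \in \Supp(C_1 \otimes_C C_2) : \dim C/P = m \}. \]
The members of $\Sigma$ are minimal in this support. Thus $\Sigma$ is finite, and for $P \in \Sigma$ the \emph{local term}
\[ \chi_P = \chi^{C_P}\bigl((C_1)_P, (C_2)_P\bigr) \]
is defined. For such $P$ we have
\begin{equation}\label{dims}
\dim C_P = n, \qquad \dim (C_j)_P = d_j.
\end{equation}

\begin{prop}[cf.\ {\cite[V.B]{Serre}, \cite[\S 4]{Skalit}}]\label{diagonal}
With this notation:
\begin{itemize}
\item[(a)] $\chi^A(\mco_1,\mco_2) = \sum_{P \in \Sigma} \chi(\Delta;C/P)\, \chi_P$, and every $\chi(\Delta;C/P)$ is positive.
\item[(b)] If $d_1 + d_2 = n$, then $\Sigma$ is nonempty.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $F_j$ be a finite free resolution of $\mco_j$ over $A$. Its base change $G_j$ along the flat map $\iota_j$ resolves $C_j$. The complex of free modules $G = G_1 \otimes_C G_2$ therefore has homology $\Tor^C_*(C_1,C_2)$, and $G/\Delta G = F_1 \otimes_A F_2$. The Koszul complex on $\Delta$ resolves $C/\Delta C$, so its tensor product with $G$ gives a spectral sequence
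\[ E^2_{pq} = H_p\bigl(\Delta;\Tor_q^C(C_1,C_2)\bigr) \Rightarrow \Tor^A_{p+q}(\mco_1,\mco_2). \]
Each $\Tor_q^C(C_1,C_2)$ is a module over $C_1 \otimes_C C_2$, so the $E^2_{pq}$ have finite length. Hence
\[ \chi^A(\mco_1,\mco_2) = \sum_q (-1)^q \chi\bigl(\Delta;\Tor_q^C(C_1,C_2)\bigr). \]
Expand each summand by \eqref{assoc}. As $\Tor$ commutes with localization, this gives the formula. The coefficients are positive by Proposition \ref{koszul}.

(b) Take any minimal prime $P$ of $\Supp(C_1 \otimes_C C_2)$, and write $\dim C/P = m - t$ with $t \geq 0$. Proposition \ref{ineq}, applied to $(C_1)_P$ and $(C_2)_P$ over $C_P$, reads
\[ (d_1 + t) + (d_2 + t) \leq n + t. \]
So $t = 0$ and $P \in \Sigma$.
\end{proof}

\section{The Local Terms}\label{local}

Fix $P \in \Sigma$. For $j = 1,2$ put
\[ \fq_j = \iota_j^{-1}(P) \supset \fp_j, \qquad S_j = A_{\fq_j}, \qquad D_j = S_j/\fp_j S_j, \qquad h_j = \dim D_j. \]
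Thus $S_j$ is a regular local ring of dimension $n - d_j + h_j$, and $D_j$ is a local domain. The map $S_j \to C_P$ induced by $\iota_j$ is flat and local, and $(C_j)_P = D_j \otimes_{S_j} C_P$.

\begin{lem}\label{count}
We have $h_1 + h_2 \leq d_1 + d_2 - m \leq \dim R$.
\end{lem}

\begin{proof}
Choose a system of parameters for $A/\fq_1$ and one for $A/\fq_2$. Map them to $C/P$ by $\iota_1$ and $\iota_2$ respectively, and let $I$ be the ideal they generate. The radical of $I$ contains both images of the maximal ideal of $A$, and these images generate the maximal ideal of $C/P$. By Krull's height theorem,
\[ m = \dim C/P \leq \dim A/\fq_1 + \dim A/\fq_2 = (d_1 - h_1) + (d_2 - h_2). \]
This is the first inequality. The second is $d_1 + d_2 \leq n$.
\end{proof}

\begin{prop}\label{term}
Suppose that $\dim R \leq 2$. Then $\chi_P > 0$ if $d_1 + d_2 = n$, and $\chi_P = 0$ if $d_1 + d_2 < n$.
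\end{prop}

\begin{proof}
\textbf{Case 1:} (Some $h_j$ is zero.) Say $h_1 = 0$. Then $D_1$ is the residue field of $S_1$, and $\dim S_1 = n - d_1$. By flatness, a regular system of parameters of $S_1$ maps to a regular sequence $\bx$ of length $n - d_1$ in $C_P$, and $(C_1)_P = C_P/\bx C_P$. Hence $\chi_P = \chi(\bx;(C_2)_P)$. By \eqref{dims} and Proposition \ref{koszul}, this is positive if $d_2 = n - d_1$ and zero if $d_2 < n - d_1$.

\smallskip
\textbf{Case 2:} (Both $h_j$ are positive.) Lemma \ref{count} forces $h_1 = h_2 = 1$ and $d_1 + d_2 = n$. The one-dimensional local domain $D_j$ has depth one, so
\[ \pd_{S_j} D_j = \dim S_j - 1 = n - d_j. \]
By flatness, $(C_j)_P$ has projective dimension at most $n - d_j$ over the $n$-dimensional regular ring $C_P$. Its depth is therefore at least $d_j$, which is its dimension by \eqref{dims}. So $(C_1)_P$ and $(C_2)_P$ are Cohen--Macaulay of complementary dimensions, and $\chi_P > 0$ by Proposition \ref{cm}.
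\end{proof}

\section{Proof of the Main Theorem}\label{proofA}

\begin{thmA}
Let $R$ be a regular local ring of dimension at most two, and put $A = R[[X_1, \dots, X_m]]$. For nonzero, finitely generated $A$-modules $M$ and $N$ with $\ell(M \otimes_A N) < \infty$, the integer $\chi^A(M,N)$ is positive if $\dim M + \dim N = \dim A$, and is zero otherwise.
\end{thmA}

\begin{proof}
Choose prime filtrations of $M$ and $N$. By additivity, $\chi^A(M,N)$ is the sum of the numbers $\chi^A(A/\fp_1,A/\fp_2)$, where $A/\fp_1$ runs over the factors of $M$ and $A/\fp_2$ over those of $N$. Every such pair is as in Section \ref{setup}. By Propositions \ref{diagonal} and \ref{term}, its contribution is positive if $\dim A/\fp_1 + \dim A/\fp_2 = n$, and is zero otherwise. The largest value of $\dim A/\fp_1 + \dim A/\fp_2$ is $\dim M + \dim N \leq n$. So a positive contribution occurs exactly when $\dim M + \dim N = n$.
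\end{proof}

\section{Bases of Dimension Three and Four}\label{four}

For $m = 0$, Theorem B goes back to Hochster \cite{Hochster}, as does the use of Cohen--Macaulay modules over two-dimensional domains in this problem. We write $\wD$ for the normalization of a domain $D$. It is finite over $D$ when $D$ is a localization of a complete local domain. The first step is to carry Case 1 of Proposition \ref{term} from fields to one-dimensional domains.

\begin{lem}\label{curve}
Let $S \to T$ be a flat local map of regular local rings. Let $\fp \subset S$ be a prime of height $c$ such that $D = S/\fp$ has dimension at most one and $\wD$ is finite over $D$. Let $L$ be a $T$-module with $\ell(L/\fp L) < \infty$. Then $\chi^T(D \otimes_S T, L)$ is positive if $\dim L = c$, and is zero if $\dim L < c$.
\end{lem}

\begin{proof}
If $D$ is a field, then $\fp T$ is generated by a regular sequence of length $c$ and Proposition \ref{koszul} applies. So let $\dim D = 1$ and $\dim L \leq c$. Since $\dim S = c + 1$, the case of a field gives $\chi^T(k \otimes_S T, L) = 0$ for the residue field $k$ of $S$. As $\wD/D$ has finite length, it follows that $\chi^T(D \otimes_S T, L) = \chi^T(\wD \otimes_S T, L)$.

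Write $\wD = S[Z]/I$ with $Z = Z_1, \dots, Z_s$. The prime $I$ has height $c + s$, and $\wD$ is regular. Hence $I$ is generated, locally along $V(I)$, by a regular sequence of length $c + s$. By flatness the same is true of $IT[Z]$. The modules
\[ \Tor_i^T(\wD \otimes_S T, L) = \Tor_i^{T[Z]}(T[Z]/IT[Z], L[Z]) \]
are supported at the primes $Q \subset T[Z]$ that contain $I$ and the maximal ideal of $T$. These form a finite, nonempty set of maximal ideals, and $\dim L[Z]_Q = \dim L + s$ for each of them. Let $\bx_Q$ be a regular sequence generating $IT[Z]_Q$, and let $f_Q$ be the degree of $T[Z]/Q$ over the residue field of $T$. Then
\[ \chi^T(\wD \otimes_S T, L) = \sum_Q f_Q\, \chi(\bx_Q;L[Z]_Q), \]
and Proposition \ref{koszul} finishes the proof.
\end{proof}

\begin{thmB}
Conjecture \ref{serre} holds for $R[[X_1, \dots, X_m]]$ whenever $R$ is a complete regular local ring of dimension at most four.
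\end{thmB}

\begin{proof}
The bound on $\dim R$ entered the proof of Theorem A only through Proposition \ref{term}, so we need only extend that proposition. Keep the notation of Section \ref{local}, and put $T = C_P$.

\smallskip
\textbf{Case 1:} (Some $h_j$ is at most one.) Say $h_1 \leq 1$. Apply Lemma \ref{curve} with $S = S_1$, $D = D_1$, and $L = (C_2)_P$. Here $c = n - d_1$ and $\dim L = d_2$.

\smallskip
\textbf{Case 2:} (Both $h_j$ are at least two.) Lemma \ref{count} forces $h_1 = h_2 = 2$ and $d_1 + d_2 = n$. The module $\wD_1/D_1$ has a filtration with factors $S_1/\fp$, where each prime $\fp$ strictly contains $\fp_1 S_1$. Thus $\dim S_1/\fp \leq 1$ and $\hgt \fp > n - d_1 = d_2$. By Lemma \ref{curve},
\[ \chi^T\bigl((\wD_1/D_1) \otimes_{S_1} T, L\bigr) = 0 \]
for every $(C_2)_P$-module $L$. The same holds with the indices exchanged, so
\[ \chi_P = \chi^T\bigl(\wD_1 \otimes_{S_1} T,\ \wD_2 \otimes_{S_2} T\bigr). \]
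The ring $\wD_j$ is normal, and all of its maximal ideals have height two because $D_j$ is universally catenary. It therefore has depth two over $S_j$, whence $\pd_{S_j} \wD_j = n - d_j$. As in Proposition \ref{term}, $\wD_j \otimes_{S_j} T$ is a Cohen--Macaulay $T$-module of dimension $d_j$. Proposition \ref{cm} gives $\chi_P > 0$.
\end{proof}

\end{document}
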